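\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\RE}[2]{\operatorname{H}(#1\mid #2)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\CT}{\mathrm{C}_{\mathrm{T}}}
\newcommand{\CP}{\mathrm{C}_{\mathrm{P}}}
\newcommand{\CLS}{\mathrm{C}_{\mathrm{LS}}}
\newcommand{\Cl}{\mathrm{C}_{\mathrm{lin}}}

\begin{document}
\title[Talagrand's inequality for sums]{Talagrand's transportation-cost inequality for sums of independent random vectors}
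\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the constant in Talagrand's inequality $\T_2$ behaves along the central limit theorem. For every law satisfying $\T_2$, the constant of the normalized sum of $N$ independent copies converges to the subgaussian constant of the linear functions. The convergence is uniform in the dimension and needs no convexity or smoothness. Its worst-case speed is $(\log N)/N$, and we find the best asymptotic constant in front of this term. The logarithm is absent for the Poincar\'e inequality.
\end{abstract}

\section{Introduction}

\subsection{Talagrand's inequality}
Given two probability measures $\nu$ and $\mu$ on the Euclidean space $\R^d$, set
\[
W_2^2(\nu,\mu)=\inf\E|Y-X|^2,
\]
the infimum running over all random pairs with $\Law(Y)=\nu$ and $\Law(X)=\mu$. The relative entropy $\RE{\nu}{\mu}$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ if not. The measure $\mu$ satisfies \emph{Talagrand's inequality} $\T_2$ with constant $C$ when
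\begin{equation}\label{T2}
W_2^2(\nu,\mu)\leq 2C\,\RE{\nu}{\mu}\qquad\text{for all }\nu.
\end{equation}
We write $\CT(\mu)$ for the smallest such $C$. Talagrand \cite{Tal} proved that the standard Gaussian measure $\gamma_d$ has $\CT(\gamma_d)=1$.

Denote by $\CP(\mu)$ and $\CLS(\mu)$ the best constants in the Poincar\'e and logarithmic Sobolev inequalities
\[
\Var_\mu(f)\leq\CP(\mu)\int|\nabla f|^2\,d\mu,\qquad
\ent_\mu(f^2)\leq2\CLS(\mu)\int|\nabla f|^2\,d\mu,
\]
where $f$ is Lipschitz and of class $\mathcal C^1$. One has $\CP\leq\CT\leq\CLS$ (see \cite{OV,Goz09}).

\subsection{Concentration of Lipschitz functions and of linear functions}
Inequality (\ref{T2}) implies that
\begin{equation}\label{conc}
\log\int e^{t(F-\int F\,d\mu^n)}\,d\mu^n\leq\frac{Ct^2}{2},\qquad t\in\R,
\end{equation}
for every $n$ and every $1$-Lipschitz function $F$ on $(\R^d)^n$ (see \cite{Mar86,Tal,BG}). By a theorem of Gozlan \cite{Goz09}, the converse is also true. So $\CT(\mu)$ is exactly the constant of dimension-free Gaussian concentration.

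Restricting (\ref{conc}) to linear functions gives a much simpler quantity. Let $b(\mu)$ be the barycenter of $\mu$ and
\[
\Lambda_\mu(\theta)=\log\int e^{\langle\theta,x-b(\mu)\rangle}\,d\mu(x).
\]
We call $\Cl(\mu)$ the smallest $v$ such that $\Lambda_\mu(\theta)\leq v|\theta|^2/2$ for all $\theta$. Then $\Cl\leq\CT$, and in general no reverse bound holds: a measure with two atoms has $\Cl<\infty$ and $\CT=\infty$.

Under log-concavity, linear functions do govern the others up to universal factors. For the Poincar\'e inequality this is the Kannan--Lov\'asz--Simonovits conjecture, proved in \cite{BKL,SZ}. For the logarithmic Sobolev inequality, hence for $\T_2$, it is the main result of \cite{OAI}. We shall see that summing independent copies has the same effect on an arbitrary law satisfying $\T_2$, and that the factor then tends to one.

\subsection{Functional inequalities along the central limit theorem}
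Let $X_1,X_2,\ldots$ be independent with law $\mu$, and put
\[
\mu_N=\Law\Big(\frac{X_1+\cdots+X_N}{\sqrt N}\Big).
\]
The behavior of the best constants along the sequence $(\mu_N)$ has mostly been studied for the Poincar\'e inequality.
\begin{itemize}
\item Borovkov and Utev \cite{BU} showed on the line that $\CP$ is subadditive under convolution, and that it equals the variance only for Gaussian laws.
\item Johnson \cite{Joh} proved that $\CP(\mu_N)$ tends to the variance at speed $1/N$, in dimension one and under a finite Fisher information assumption.
\item Courtade \cite{Cou} proved in all dimensions that $\CP(\mu_N)$ is nonincreasing, together with a dimension-free stability estimate for subadditivity. Courtade and Wang \cite{CW} proved that $\CLS(\mu_N)$ is nonincreasing too.
\item For isotropic log-concave $\mu$, Brazitikos \cite{Bra} bounded the logarithmic Sobolev constant of $\mu_N$ conditioned on a suitable convex set of measure at least $1-\ep$ by a multiple of $1+\log(ed/\ep)/N$.
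\end{itemize}

For Talagrand's inequality and a general $\mu$, the only bounds known to us are
\begin{equation}\label{trivial}
\Cl(\mu)\leq\CT(\mu_N)\leq\CT(\mu).
\end{equation}
The first holds because $\Cl(\mu_N)=\Cl(\mu)$. The second comes from tensorization and from the fact that the normalized sum is a $1$-Lipschitz map. They do not say whether $\CT(\mu_N)$ converges, to what limit, at what speed, or how the dimension affects the answer. These are the questions we settle.

\subsection{Presentation of the results}

\subsubsection{The main result}
Put $h_N=1+\frac12+\cdots+\frac1N$.

\begin{thm}\label{main}
Let $\mu$ be a probability measure on $\R^d$ with $\CT(\mu)<\infty$. For every $N\geq1$,
\begin{equation}\label{main.ineq}
\Cl(\mu)\leq\CT(\mu_N)\leq\Cl(\mu)+\big(\CT(\mu)-\Cl(\mu)\big)\frac{h_N}{N}.
\end{equation}
In particular, $\CT(\mu_N)\to\Cl(\mu)$ as $N\to\infty$.
\end{thm}

Thus, when $\mu$ has identity covariance and satisfies $\T_2$, the constant $\CT(\mu_N)$ tends to the Gaussian value $1$ if and only if $\Lambda_\mu(\theta)\leq|\theta|^2/2$ for all $\theta$. Laws with this last property are called strictly subgaussian (see \cite{BCG}). Summands with different laws are treated in Theorem \ref{general}.

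The factor $h_N$ is not a defect of the proof. For $v>0$ and $\Delta>0$, define the worst possible excess
\[
\mathcal E_N(v,\Delta)=\sup\big\{\CT(\mu^{*N})-Nv\big\},
\]
where the supremum is over all $d$ and all $\mu$ on $\R^d$ with $\Cl(\mu)\leq v$ and $\CT(\mu)\leq v+\Delta$. Note that $\CT(\mu^{*N})=N\CT(\mu_N)$.

\begin{thm}\label{sharp}
Let $\ell=\log\big(1+\frac{Nv}{v+\Delta}\big)$. For all $N\geq1$ and $v,\Delta>0$,
\[
\frac\Delta2\,(1+\ell)\leq\mathcal E_N(v,\Delta)\leq\Delta\,(3+\ell).
\]
If $\ell\geq1$, then moreover $\mathcal E_N(v,\Delta)\geq\Delta\,(\ell-\log\ell)$. Consequently
\[
\lim_{N\to\infty}\frac{\mathcal E_N(v,\Delta)}{\log N}=\Delta .
\]
\end{thm}

So the error term in (\ref{main.ineq}) is asymptotically the best possible, its constant included.

\subsubsection{The Cram\'er transform as a cost function}
Let $\Lambda_\mu^*$ be the convex conjugate of $\Lambda_\mu$. No convex cost larger than $\Lambda_\mu^*$ can appear in a transportation-cost inequality for $\mu$. Lata{\l}a and Wojtaszczyk \cite{LW} conjectured that, for symmetric log-concave measures, this cost is admissible after a universal dilation. In Theorem \ref{cramer} we show that a sum of independent vectors satisfying $\T_2$ admits the cost $(1-\ep)\Lambda^*$, after an infimal convolution with a quadratic function. This quadratic function depends neither on the dimension nor on the number of summands.

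\subsubsection{The particular case of the Poincar\'e inequality}
For comparison, we prove in Theorem \ref{poincare} that
\[
\CP(\mu_N)\leq v+\frac{2\,(\CP(\mu)-v)}{N},
\]
where $v$ is the largest eigenvalue of the covariance matrix. Hence the logarithm of Theorem \ref{sharp} is invisible to small perturbations of the measure.

\subsubsection{About the proofs}
For the upper bounds we move the summands one at a time with Marton's coupling \cite{Mar86,Mar96,DGW}. The usual argument then adds the displacements with the Cauchy--Schwarz inequality. Here each displacement is split into its conditional mean and a martingale increment. Conditional means can pile up in one direction, but they are differences of barycenters, so they only involve $\Cl$. (Costs depending on conditional means are studied systematically in \cite{GRST}.) The martingale increments involve $\CT$, but they are orthogonal. The harmonic sum measures how much the later means can align with the earlier increments.

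For the lower bound we build a Lipschitz image of the Gaussian measure in which this alignment does occur. Its $\T_2$ constant is controlled by the contraction principle of \cite{Mau,Goz07}.

\subsubsection{What is left open}
We do not compute $\mathcal E_N$ exactly: a gap of order $\Delta\log\ell$ remains in Theorem \ref{sharp}. The extremal examples have a dimension that grows with $N$, and we do not know whether the speed is $1/N$ for every fixed $\mu$. Corollary \ref{smooth} shows that it is so when $\mu$ has a Gaussian factor. The conjecture of \cite{LW} is not settled here.

\tableofcontents

\section{Preliminary results}
This section collects the standard facts used later.

\paragraph{\bf Notation.}
All measures are Borel probability measures on Euclidean spaces. Constants attached to a random vector are those of its law. The image of $\mu$ under a map $\Phi$ is $\Phi_\sharp\mu$. Both $\Cl$ and $\CT$ are multiplied by $a^2$ under the dilation $x\mapsto ax$.

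\subsection{Entropy and barycenters}
We use the Gibbs variational formula in the following form. If $\varphi$ is Lipschitz, then
\begin{equation}\label{gibbs}
\log\int e^{\varphi}\,d\mu=\sup_\nu\Big\{\int\varphi\,d\nu-\RE{\nu}{\mu}\Big\},
\end{equation}
where $\nu$ runs over the measures with a finite first moment and finite entropy. The supremum is approached by the measures proportional to $e^\varphi\mathbf 1_B\,\mu$, with $B$ a large ball.

\begin{lem}\label{bary}
Assume that $\CT(\mu)<\infty$ and $\RE{\nu}{\mu}<\infty$. Then $\mu$ and $\nu$ have finite second moments, $\Cl(\mu)\leq\CT(\mu)$, and $m=b(\nu)-b(\mu)$ satisfies
\[
\Lambda_\mu^*(m)\leq\RE{\nu}{\mu}\qquad\text{and}\qquad|m|^2\leq2\,\Cl(\mu)\,\RE{\nu}{\mu}.
\]
\end{lem}

\begin{proof}
By (\ref{T2}), $\mu$ is at finite $W_2$ distance from its normalized restriction to a ball. So $\mu$ has a finite second moment, and so has $\nu$, again by (\ref{T2}).

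Write $H=\RE{\nu}{\mu}$. Since $|m|\leq W_2(\nu,\mu)$, for all $\theta$ one has
\[
\langle\theta,m\rangle-H\leq|\theta|\sqrt{2\CT(\mu)H}-H\leq\CT(\mu)|\theta|^2/2 .
\]
Taking the supremum over $\nu$ in (\ref{gibbs}) gives $\Cl(\mu)\leq\CT(\mu)$. Formula (\ref{gibbs}) also gives
\[
\langle\theta,m\rangle-H\leq\Lambda_\mu(\theta)\leq\Cl(\mu)|\theta|^2/2,
\]
and the last two claims follow by optimizing over $\theta$.
\end{proof}

\subsection{Images of measures}
Relative entropy decreases under measurable maps:
\begin{equation}\label{data}
\RE{\Phi_\sharp Q}{\Phi_\sharp P}\leq\RE{Q}{P}.
\end{equation}
In the other direction, a measure $\nu$ with density $f$ with respect to $\Phi_\sharp P$ can be lifted at no cost. The measure $Q=(f\circ\Phi)P$ satisfies
\begin{equation}\label{lift}
\Phi_\sharp Q=\nu\qquad\text{and}\qquad\RE{Q}{P}=\RE{\nu}{\Phi_\sharp P}.
\end{equation}
The next lemma is the quadratic case of the contraction principle (see \cite{Mau,DGW,Goz07}).

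\begin{lem}\label{contraction}
If $\Phi$ is $K$-Lipschitz, then $\CT(\Phi_\sharp P)\leq K^2\,\CT(P)$.
\end{lem}

\begin{proof}
Lift $\nu$ to $Q$ as in (\ref{lift}). Applying $\Phi$ to both sides of a coupling of $Q$ and $P$ shows that $W_2(\nu,\Phi_\sharp P)\leq KW_2(Q,P)$. Now use (\ref{T2}) for $P$.
\end{proof}

\section{Upper bounds for sums}
In this section $\rho_1,\ldots,\rho_N$ are measures on $\R^d$ with $\CT(\rho_i)<\infty$, and $\rho=\rho_1*\cdots*\rho_N$.

\subsection{The coupling}

\begin{prop}\label{coupling}
Let $\nu$ be such that $\RE{\nu}{\rho}<\infty$. There exist a filtration $(\F_i)_{0\leq i\leq N}$, adapted square integrable random vectors $X_i,Y_i$, and $\F_{i-1}$-measurable random variables $\eta_i\geq0$, with the following properties.
\begin{enumerate}
\item $\Law(\sum_iX_i)=\rho$ and $\Law(\sum_iY_i)=\nu$.
\item $\sum_i\E\eta_i=\RE{\nu}{\rho}$.
\item The vectors $U_i=Y_i-X_i$ and $M_i=\E[U_i\mid\F_{i-1}]$ satisfy, almost surely,
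\[
\E[|U_i|^2\mid\F_{i-1}]\leq2\CT(\rho_i)\eta_i,\qquad
|M_i|^2\leq2\Cl(\rho_i)\eta_i,\qquad
\Lambda_{\rho_i}^*(M_i)\leq\eta_i .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=\rho_1\otimes\cdots\otimes\rho_N$, and lift $\nu$ to a measure $Q$ on $(\R^d)^N$ through the sum map, as in (\ref{lift}). Let $Q_i(\,\cdot\mid y_1,\ldots,y_{i-1})$ be the conditional law, under $Q$, of the $i$-th coordinate given the previous ones. The chain rule for entropy reads
\[
\RE{\nu}{\rho}=\RE{Q}{P}=\sum_{i=1}^N\int\operatorname{H}\big(Q_i(\,\cdot\mid y_1,\ldots,y_{i-1})\,\big|\,\rho_i\big)\,dQ(y).
\]
In particular, each integrand is finite $Q$-almost everywhere. Where it is finite, choose an optimal coupling $\pi_i(\,\cdot\mid y_1,\ldots,y_{i-1})$ of $Q_i(\,\cdot\mid y_1,\ldots,y_{i-1})$ and $\rho_i$ for the quadratic cost. This can be done measurably \cite[Corollary 5.22]{Vil}. Elsewhere take the product coupling.

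Construct the pairs $(Y_i,X_i)$ successively. Let $\F_i$ be generated by the first $i$ pairs, and give $(Y_i,X_i)$ the conditional law $\pi_i(\,\cdot\mid Y_1,\ldots,Y_{i-1})$ given $\F_{i-1}$. Then $(Y_1,\ldots,Y_N)$ has law $Q$. Given $\F_{i-1}$, the vector $X_i$ always has law $\rho_i$, so $(X_1,\ldots,X_N)$ has law $P$. This proves (1).

Put $\nu_i=Q_i(\,\cdot\mid Y_1,\ldots,Y_{i-1})$ and $\eta_i=\RE{\nu_i}{\rho_i}$. The chain rule is (2). Finally,
\[
\E[|U_i|^2\mid\F_{i-1}]=W_2^2(\nu_i,\rho_i)\qquad\text{and}\qquad M_i=b(\nu_i)-b(\rho_i),
\]
so (3) follows from (\ref{T2}) and Lemma \ref{bary}. It also shows that $U_i$, and hence $Y_i$, is square integrable.
\end{proof}

\subsection{The quadratic cost}

\begin{thm}\label{general}
Let $v_1,\ldots,v_N>0$ and $\Delta\geq0$ be such that
\[
\Cl(\rho_i)\leq v_i\qquad\text{and}\qquad\CT(\rho_i)\leq v_i+\Delta,\qquad i=1,\ldots,N.
\]
Put $V=v_1+\cdots+v_N$. Then
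\begin{equation}\label{general.1}
\CT(\rho)\leq V+\Delta\sum_{i=1}^N\frac{v_i}{v_1+\cdots+v_i}\leq V+\Delta\Big(1+\log\frac V{v_1}\Big).
\end{equation}
If $\Delta>0$, one also has
\begin{equation}\label{general.2}
\CT(\rho)\leq V+\Delta\Big(2+\log\Big(1+\frac V\Delta\Big)\Big).
\end{equation}
\end{thm}

The proof is an induction, whose step is the following elementary fact.

\begin{lem}\label{step}
Let $t,v>0$, $w\geq1$ and $\Delta\geq0$. Put
\[
\lambda=t+\Delta w\qquad\text{and}\qquad\lambda'=t+v+\Delta\Big(w+\frac v{t+v}\Big).
\]
Then $(\sqrt\lambda\,x+\sqrt v\,y)^2+\Delta y^2\leq\lambda'(x^2+y^2)$ for all $x,y\in\R$.
\end{lem}

\begin{proof}
Write $p=v/(t+v)$, so that $pt=v(1-p)$. We have to show that the quadratic form
\[
(\lambda'-\lambda)x^2-2\sqrt{\lambda v}\,xy+(\lambda'-v-\Delta)y^2
\]
is nonnegative. Its diagonal coefficients are $v+\Delta p$ and $t+\Delta(w-1+p)$, and both are positive. Dropping the nonnegative term in $\Delta^2$, their product is at least
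\[
vt+\Delta\big(v(w-1+p)+pt\big)=vt+\Delta vw=\lambda v. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\nu$ with $\RE{\nu}{\rho}<\infty$ and use Proposition \ref{coupling}. Put
\[
D_i=U_1+\cdots+U_i,\qquad a_i=(\E|D_i|^2)^{1/2},\qquad e_i=\E\eta_i,\qquad K_i=e_1+\cdots+e_i,
\]
with $a_0=K_0=0$. Then $W_2(\nu,\rho)\leq a_N$ and $K_N=\RE{\nu}{\rho}$. As $D_{i-1}$ is $\F_{i-1}$-measurable,
\begin{align*}
a_i^2&=a_{i-1}^2+2\,\E\langle D_{i-1},M_i\rangle+\E|U_i|^2\\
&\leq a_{i-1}^2+2a_{i-1}\sqrt{2v_ie_i}+2(v_i+\Delta)e_i\\
&=\big(a_{i-1}+\sqrt{2v_ie_i}\big)^2+2\Delta e_i .
\end{align*}
Apply Lemma \ref{step} with $x=\sqrt{2K_{i-1}}$ and $y=\sqrt{2e_i}$. For all $t>0$ and $w\geq1$ we obtain
\begin{equation}\label{induction}
a_{i-1}^2\leq2(t+\Delta w)K_{i-1}\quad\Longrightarrow\quad
a_i^2\leq2\Big(t+v_i+\Delta\Big(w+\frac{v_i}{t+v_i}\Big)\Big)K_i .
\end{equation}

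Since $a_1^2\leq2(v_1+\Delta)K_1$, we can iterate (\ref{induction}) from $i=2$, starting with $t=v_1$ and $w=1$. This proves the first inequality of (\ref{general.1}). The second one follows from $v/(t+v)\leq\log(t+v)-\log t$.

Since $a_0=0$, we can also iterate from $i=1$, starting with $t=\Delta$ and $w=1$. This gives
\[
\CT(\rho)\leq\Delta+V+\Delta\Big(1+\sum_{i=1}^N\frac{v_i}{\Delta+v_1+\cdots+v_i}\Big).
\]
The last sum is at most $\log(1+V/\Delta)$, which proves (\ref{general.2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove for a Dirac mass. Otherwise take $\rho_i=\mu$, $v_i=\Cl(\mu)>0$ and $\Delta=\CT(\mu)-\Cl(\mu)$ in (\ref{general.1}), and divide by $N$. For the lower bound, note that $\Lambda_{\mu_N}(\theta)=N\Lambda_\mu(\theta/\sqrt N)$. Hence $\Cl(\mu_N)=\Cl(\mu)$, and Lemma \ref{bary} applies.
\end{proof}

A Gaussian factor removes the logarithm.

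\begin{cor}\label{smooth}
Let $\mu=\mu'*\mathcal N(0,sI)$, where $s>0$, $\Cl(\mu')=v>0$ and $\CT(\mu')\leq v+\Delta$. Then $\Cl(\mu)=v+s$ and
\[
\CT(\mu_N)\leq v+s+\frac\Delta N\Big(1+\log\Big(1+\frac vs\Big)\Big).
\]
\end{cor}

\begin{proof}
One has $\Lambda_\mu(\theta)=\Lambda_{\mu'}(\theta)+s|\theta|^2/2$, which gives $\Cl(\mu)$. Next, $\mu^{*N}$ is the convolution of $\mathcal N(0,NsI)$ with $N$ copies of $\mu'$. Apply (\ref{general.1}) to these $N+1$ measures, with the Gaussian one in first position and $v_1=Ns$.
\end{proof}

\subsection{The Cram\'er cost}
Suppose that a convex function $c:\R^d\to\R^+$ satisfies
\begin{equation}\label{TCI}
\inf\big\{\E\,c(Y-X):\ \Law(Y)=\nu,\ \Law(X)=\rho\big\}\leq\RE{\nu}{\rho}\qquad\text{for all }\nu .
\end{equation}
Jensen's inequality gives $c(b(\nu)-b(\rho))\leq\RE{\nu}{\rho}$. By (\ref{gibbs}) this forces $\Lambda_\rho\leq c^*$, that is, $c\leq\Lambda_\rho^*$. The next theorem is a partial converse for sums.

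\begin{thm}\label{cramer}
Assume that $\CT(\rho_i)\leq C$ for all $i$, where $C>0$. For every $\ep\in(0,1)$, inequality (\ref{TCI}) holds with
\[
c(x)=\inf_{y\in\R^d}\Big\{(1-\ep)\Lambda_\rho^*(x-y)+\frac{\ep|y|^2}{2C}\Big\}.
\]
Consequently, every Lipschitz function $F$ of class $\mathcal C^1$ satisfies
\[
\log\int e^{F-\int F\,d\rho}\,d\rho\leq
\sup_{x\in\R^d}\Big\{(1-\ep)\Lambda_\rho\Big(\frac{\nabla F(x)}{1-\ep}\Big)+\frac{C|\nabla F(x)|^2}{2\ep}\Big\}.
\]
\end{thm}

\begin{proof}
With the notation of Proposition \ref{coupling}, write $\sum_iU_i=A+B$, where $A=\sum_iM_i$ and $B=\sum_i(U_i-M_i)$. Since $\Lambda_\rho=\sum_i\Lambda_{\rho_i}$, one has $\Lambda_\rho^*(A)\leq\sum_i\Lambda_{\rho_i}^*(M_i)$, and therefore $\E\Lambda_\rho^*(A)\leq\RE{\nu}{\rho}$. By orthogonality of martingale increments,
\[
\E|B|^2\leq\sum_i\E|U_i|^2\leq2C\,\RE{\nu}{\rho}.
\]
Choosing $y=B$ in the definition of $c(A+B)$ gives $\E\,c(A+B)\leq\RE{\nu}{\rho}$, which is (\ref{TCI}).

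The conjugate of $c$ is
\[
c^*(\theta)=(1-\ep)\Lambda_\rho\Big(\frac{\theta}{1-\ep}\Big)+\frac{C|\theta|^2}{2\ep}.
\]
By the mean value theorem and Young's inequality, $F(y)-F(x)\leq c(y-x)+\sup c^*(\nabla F)$. Thus
\[
\int F\,d\nu-\int F\,d\rho\leq\RE{\nu}{\rho}+\sup c^*(\nabla F),
\]
and (\ref{gibbs}) concludes the proof.
\end{proof}

For a linear function $F=\langle\theta,\cdot\rangle$, the left-hand side of the last inequality of the theorem is exactly $\Lambda_\rho(\theta)$. For identically distributed summands this quantity is proportional to $N$, whereas the quadratic correction does not depend on $N$.

\section{Optimality of the logarithmic term}

\subsection{A contraction of the Gaussian measure}
For $r\geq0$, let $\Pi_r$ be the nearest point projection of $\R^k$ onto the centered closed ball of radius $r$. Fix $g>0$, write $z_+=\max(z,0)$, and define
\[
\Phi:\R\times\R^k\to\R\times\R^k,\qquad\Phi(z,y)=\big(z,\Pi_{gz_+}(y)\big).
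\]
Let $\mu^{(k)}=\Phi_\sharp\gamma_{k+1}$. For large $k$, the last $k$ coordinates are typically almost frozen under $\mu^{(k)}$. They recover their full Gaussian fluctuations only when the first coordinate exceeds about $\sqrt k/g$.

\begin{lem}\label{example}
The measure $\mu^{(k)}$ is centered, $\Cl(\mu^{(k)})=1$ and $\CT(\mu^{(k)})\leq1+g^2$.
\end{lem}

\begin{proof}
Let $(Z,G)$ have law $\gamma_{k+1}$. Write $G=|G|\omega$, where $\omega$ is uniform on the unit sphere and independent of $(Z,|G|)$. Then $\Pi_{gZ_+}(G)=\min(|G|,gZ_+)\,\omega$, so $\mu^{(k)}$ is centered. The function
\[
r\mapsto\E e^{r\langle\theta,\omega\rangle}=\E\cosh(r\langle\theta,\omega\rangle)
\]
is nondecreasing on $\R^+$. Hence
\[
\E\big[e^{\langle\theta,\Pi_{gZ_+}(G)\rangle}\mid Z\big]\leq\E e^{\langle\theta,G\rangle}=e^{|\theta|^2/2}.
\]
It follows that $\Cl(\mu^{(k)})\leq1$. The first coordinate is standard Gaussian, so equality holds.

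The map $\Phi$ is Lipschitz, because $|\Pi_r(y)-\Pi_{r'}(y')|\leq|r-r'|+|y-y'|$. Let us compute its differential on three open sets which cover almost all the space. On $\{z<0\}$ it is $(\zeta,\xi)\mapsto(\zeta,0)$. On $\{|y|<gz\}$ it is the identity. On $\{0<gz<|y|\}$ one has $\Phi(z,y)=(z,gz\,y/|y|)$, and the differential is
\[
(\zeta,\xi)\mapsto\Big(\zeta,\ g\zeta\frac y{|y|}+\frac{gz}{|y|}\,\xi^\perp\Big),
\]
where $\xi^\perp$ is the component of $\xi$ orthogonal to $y$. The squared norm of this vector is at most $(1+g^2)\zeta^2+|\xi|^2$. So $\Phi$ is $\sqrt{1+g^2}$-Lipschitz. Talagrand's theorem and Lemma \ref{contraction} give the bound on $\CT$.
\end{proof}

\subsection{A lower bound for its convolution powers}
We perturb the sum in two ways. First we shift the first coordinate of every summand far enough to release the other coordinates. Then we dilate the sum of the released coordinates.

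\begin{prop}\label{lower}
For all $N\geq1$ and $L\geq1$,
\[
\liminf_{k\to\infty}\CT\big((\mu^{(k)})^{*N}\big)\geq N+\frac{g^2(1+\log L)}{1+(L-1)(1+g^2)/N}.
\]
\end{prop}

\begin{proof}
Let $P=\gamma_{k+1}^{\otimes N}$, with coordinates $(Z_j,G_j)_{1\leq j\leq N}$, and put
\[
S=(S',S'')=\sum_{j=1}^N\Phi(Z_j,G_j)\in\R\times\R^k .
\]
Under $P$, the vector $S$ has law $(\mu^{(k)})^{*N}$. Its summands are centered and independent, so
\begin{equation}\label{underP}
\E_PS'=0\qquad\text{and}\qquad\E_P|S''|^2\leq Ng^2\,\E Z_+^2=\frac{Ng^2}2 .
\end{equation}

Put $r^2=1+(L-1)/N$ and fix $z>r/g$. Define a Gaussian measure $Q$ as follows. The $Z_j$ are independent with law $\mathcal N(z\sqrt k,1)$. Independently of them and of each other, the $k$ vectors $(G_{1,l},\ldots,G_{N,l})\in\R^N$, $1\leq l\leq k$, are centered Gaussian with covariance $I+(L-1)\,u\otimes u$, where $u=(1,\ldots,1)/\sqrt N$. This matrix has the eigenvalue $L$ once and the eigenvalue $1$ otherwise. Therefore
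\begin{equation}\label{entropyQ}
2\,\RE{Q}{P}=k\,\big(Nz^2+L-1-\log L\big).
\end{equation}

Under $Q$, each $G_j$ has law $\mathcal N(0,r^2I_k)$, and $\sum_jG_j$ has law $\mathcal N(0,NL\,I_k)$. Let $k\to\infty$, the other parameters being fixed. The quantities $|G_j|/\sqrt k$, $Z_j/\sqrt k$ and $|\sum_jG_j|/\sqrt k$ converge in probability to $r$, $z$ and $\sqrt{NL}$ respectively. Since $gz>r$, with probability tending to one we have $|G_j|<gZ_j$ for all $j$, and then $S''=\sum_jG_j$. Hence $|S''|/\sqrt k$ tends to $\sqrt{NL}$ in probability, and
\begin{equation}\label{underQ}
\E_QS'=Nz\sqrt k\qquad\text{and}\qquad\liminf_{k\to\infty}\frac{\E_Q|S''|}{\sqrt k}\geq\sqrt{NL}.
\end{equation}

The map $(s',s'')\mapsto(s',|s''|)$ is $1$-Lipschitz from $\R\times\R^k$ to $\R^2$. So
\[
W_2^2(S_\sharp Q,S_\sharp P)\geq\big(\E_QS'-\E_PS'\big)^2+\big(\E_Q|S''|-\E_P|S''|\big)^2 .
\]
By (\ref{underP}) and (\ref{underQ}), the right-hand side is at least $k\,(N^2z^2+NL-o(1))$. By (\ref{T2}) and (\ref{data}), the left-hand side is at most $2\,\CT(S_\sharp P)\,\RE{Q}{P}$. Using (\ref{entropyQ}), we get
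\[
\liminf_{k\to\infty}\CT(S_\sharp P)\geq\frac{N^2z^2+NL}{Nz^2+L-1-\log L}
=N+\frac{N(1+\log L)}{Nz^2+L-1-\log L}.
\]
Now let $z$ decrease to $r/g$, so that $Nz^2$ tends to $(N+L-1)/g^2$. The last denominator then tends to a limit which is at most $\big(N+(L-1)(1+g^2)\big)/g^2$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $x=Nv/(v+\Delta)$, so that $e^\ell=1+x$.

\emph{Upper bound.} If $\Delta\leq v$, then $N\leq2x$. Inequality (\ref{general.1}) gives
\[
\mathcal E_N(v,\Delta)\leq\Delta(1+\log N)\leq\Delta(1+\log2+\ell).
\]
If $\Delta>v$, then $Nv/\Delta\leq2x$, and (\ref{general.2}) gives $\mathcal E_N(v,\Delta)\leq\Delta(2+\log2+\ell)$.

\emph{Lower bounds.} Take $g^2=\Delta/v$ and dilate $\mu^{(k)}$ by the factor $\sqrt v$. By Lemma \ref{example}, the resulting measure is admissible in the definition of $\mathcal E_N(v,\Delta)$. Proposition \ref{lower} yields
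\[
\mathcal E_N(v,\Delta)\geq\Delta\,\frac{1+\log L}{1+(L-1)/x}\qquad\text{for all }L\geq1 .
\]
The choice $L=1+x$ gives $\Delta(1+\ell)/2$. If $\ell\geq1$, choose $L=1+x/\ell$. Then $L\geq e^\ell/\ell$, and so
\[
\frac{\mathcal E_N(v,\Delta)}{\Delta}\geq\frac{1+\ell-\log\ell}{1+1/\ell}=\ell-\frac{\ell\log\ell}{\ell+1}\geq\ell-\log\ell .
\]
Finally, $\ell/\log N\to1$ as $N\to\infty$, which gives the limit.
\end{proof}

\begin{rem}
The example is a Lipschitz image of the Gaussian measure, so it also satisfies $\CLS\leq v+\Delta$. Assuming a logarithmic Sobolev inequality for the summands therefore does not remove the logarithm. Since $\CT\leq\CLS$, the lower bounds of Theorem \ref{sharp} hold for logarithmic Sobolev constants as well.
\end{rem}

\section{Comparison with the Poincar\'e inequality}
We now show that the Poincar\'e constant has no logarithmic term. The tool is the Hoeffding decomposition, which was used in this circle of questions in \cite{ABBN}. The result is included for comparison with Theorem \ref{sharp}, and we make no priority claim for it.

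\begin{thm}\label{poincare}
Let $v>0$ and $\Delta\geq0$. If $\Cov(\mu)\leq vI$ and $\CP(\mu)\leq v+\Delta$, then for all $N\geq1$,
\[
\CP(\mu^{*N})\leq Nv+2\Delta .
\]
\end{thm}

A measure with $\Cl\leq v$ and $\CT\leq v+\Delta$ satisfies these assumptions. So for the measures of the previous section, the excess over $Nv$ is at most $2\Delta$ for the Poincar\'e inequality, while it is of order $\Delta\log N$ for $\T_2$.

\begin{lem}\label{onestep}
Under the assumptions of Theorem \ref{poincare}, let $f$ be Lipschitz and of class $\mathcal C^1$, and let $m=\int\nabla f\,d\mu$. For all $s\geq1$,
\[
\Var_\mu(f)\leq\Big(v+\frac\Delta s\Big)|m|^2+(sv+\Delta)\int|\nabla f-m|^2\,d\mu .
\]
\end{lem}

\begin{proof}
Write $f=l+q$ with $l=\langle m,\cdot\rangle$, and put $J=\int|\nabla q|^2\,d\mu$. Note that $\Var(l)\leq v|m|^2$ and $\int\nabla q\,d\mu=0$.

Suppose first that $\Var(q)\geq\Delta J$. We use the identity
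\[
\Var(l+q)=\frac1s\Var(l+sq)+\Big(1-\frac1s\Big)\Var(l)-(s-1)\Var(q).
\]
The Poincar\'e inequality gives $\Var(l+sq)\leq(v+\Delta)(|m|^2+s^2J)$. Substituting the three bounds yields the claim.

Suppose now that $\Var(q)<\Delta J$, so that $\Delta>0$. Then the claim follows from
\[
\Var(l+q)\leq(1+\delta)\Var(l)+(1+1/\delta)\Var(q)
\]
with $\delta=\Delta/(sv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
We may assume that $N\geq2$. Let $f$ be Lipschitz and of class $\mathcal C^1$. On $((\R^d)^N,\mu^N)$ consider the functions
\[
F=f(x_1+\cdots+x_N)\qquad\text{and}\qquad G=\nabla f(x_1+\cdots+x_N).
\]
Let $E_j$ denote integration in $x_j$. For $A\subset\{1,\ldots,N\}$ put
\[
F_A=\prod_{j\in A}(I-E_j)\prod_{j\notin A}E_j\,F,
\]
and define $G_A$ in the same way. These decompositions are orthogonal in $L^2(\mu^N)$:
\[
\Var(F)=\sum_{A\neq\emptyset}\|F_A\|^2\qquad\text{and}\qquad\|G\|^2=\sum_B\|G_B\|^2 .
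\]

Let $i\in A$. Since $\nabla_{x_i}F=G$, one has $\nabla_{x_i}F_A=G_{A\setminus\{i\}}+G_A$. The first term does not depend on $x_i$, and $E_iG_A=0$. Also $E_iF_A=0$. Put $\lambda=Nv+2\Delta$. Apply Lemma \ref{onestep} with $s=N/2$ in the variable $x_i$, and integrate in the other variables:
\[
\|F_A\|^2\leq\frac\lambda N\,\|G_{A\setminus\{i\}}\|^2+\frac\lambda2\,\|G_A\|^2 .
\]
Average over $i\in A$ and sum over $A\neq\emptyset$. The coefficient of $\|G_\emptyset\|^2$ is then $\lambda$. For $B\neq\emptyset$, the coefficient of $\|G_B\|^2$ is
\[
\frac\lambda N\cdot\frac{N-|B|}{|B|+1}+\frac\lambda2\leq\lambda .
\]
Hence $\Var(F)\leq\lambda\|G\|^2$, which is the desired inequality.
\end{proof}

\end{document}
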